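\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Lf}{\mathbb L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Nonlocal differential reductions of multi-component AKNS systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

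\begin{document}
\maketitle

\begin{abstract}
We study the reductions of the $N$-component AKNS systems, in particular of the multi-NLS and multi-MKdV systems, by differential constraints of arbitrary order. The constraints may contain the fields at reflected points and their complex conjugates. We prove that every consistent reduction which leaves a free field and keeps the spectral problem irreducible comes from a reduction group, acting by gauge matrices polynomial in the spectral parameter. At most fifteen nontrivial groups occur, and the group determines the number of free fields. We prove also that these reductions are automatically compatible with infinitely many higher flows. We count the linear reductions for all $N$ and give local and nonlocal reductions of first order.\\

\noindent\textbf{Keywords.} Multi-component AKNS systems, Nonlocal reductions, Reduction group, Differential constraints.
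\end{abstract}

\section{Introduction}

Many integrable equations are reductions of larger systems having a Lax pair. The basic example is the AKNS system \cite{akns}, which contains the nonlinear Schr\"odinger (NLS), modified Korteweg--de Vries (MKdV) and KdV equations. Its multi-component hierarchy \cite{mazhou} begins with the multi-NLS system
\begin{equation}\label{nls}
p_t=\kappa(p_{xx}+2Qp),\qquad q_t=-\kappa(q_{xx}+2Qq),
\end{equation}
and the multi-MKdV system
\begin{equation}\label{mkdv}
p_t=\kappa(p_{xxx}+3Qp_x+3(p_xq)p),\qquad q_t=\kappa(q_{xxx}+3Qq_x+3(pq_x)q).
\end{equation}
Here $p$ is a row and $q$ is a column with $N$ components, $Q=pq$, and $\kappa\neq0$ is a constant.

The usual source of reductions is the reduction group of Mikhailov \cite{mik}. After the discovery of the nonlocal NLS equation \cite{AM}, this group was extended to reflections of $x$ and $t$ \cite{valchev} and applied to multi-component systems \cite{GMS}. In \cite{GP22}, G\"urses and Pekcan gave four kinds of local and four kinds of nonlocal reductions of (\ref{nls}) and (\ref{mkdv}) for $N=2$, presented as all the possible ones. They also stated that consistent reductions are integrable. In \cite{GP26} they combined two shifted reductions and obtained $23$ two- and four-place NLS equations. In both works a linear formula is assumed and its consistency is checked.

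There are also reductions containing derivatives \cite{ZM}. For instance, Tsuchida \cite{tsu} reduced (\ref{mkdv}) by $q=Ap_x^\top$ with $A$ antisymmetric. B\"acklund transformations combined with $x\to-x$ are used in half-line problems \cite{CZ}. Hence a list of linear formulas cannot be complete. The works above construct reductions. We do not know of a published proof that these constructions give all of them.

Here we prove such a converse for every $N$ and every member of the hierarchy (Theorem \ref{main}). We allow polynomial constraints of any order, and we assume consistency with the given equation only. The proof uses squared eigenfunctions \cite{kaup} and formal operators as in the symmetry approach \cite{MSS}. It also uses arguments of Kostant and Goursat--Kolchin--Ribet type from differential Galois theory \cite{katz}. Finally we count the linear reductions. For $N=2$ and real or imaginary $\kappa$ there are $51$ nondegenerate ones.

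\section{Multi-component AKNS systems}

Let $E_{ij}$, $0\le i,j\le N$, be the matrix units and $E=E_{00}$. We denote the off-diagonal row and column blocks of a matrix $X$ by $X_{0*}$ and $X_{*0}$. The spectral problem is
\begin{equation}\label{spec}
\psi_x=U\psi,\qquad U(\lambda)=\begin{pmatrix}\lambda&p\\-q&0\end{pmatrix}.
\end{equation}
We recall the standard construction of the hierarchy \cite{dickey}. There is a unique series $\Pi=E+\sum_{j\ge1}\Pi^{(j)}\lambda^{-j}$ with $\Pi^2=\Pi$ and $\Pi_x=[U,\Pi]$. It has rank one, and its coefficients are differential polynomials in $p,q$. Let $V^{(j)}=(\lambda^j\Pi)_+$ be the polynomial part of $\lambda^j\Pi$, so that $V^{(1)}=U$. The flow of order $j$ is
\begin{equation}\label{flows}
\partial_jU=[E,\Pi^{(j+1)}]=V^{(j)}_x+[V^{(j)},U],
\end{equation}
and it gives $\partial_j\Pi=[V^{(j)},\Pi]$. We put $R_j(p,q)=\partial_jp=\Res\lambda^j\Pi_{0*}$, where $\Res$ is the coefficient of $\lambda^{-1}$.

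We fix $N\ge1$, $k\ge2$, $\kappa\ne0$, write $V=V^{(k)}$, and study the single system
\begin{equation}\label{sys}
U_t=\kappa\,\partial_kU.
\end{equation}
The cases $k=2,3$ are (\ref{nls}) and (\ref{mkdv}). In the notation of \cite{GP22}, $k=n+1$ and $\kappa=c^{-1}(-\alpha)^{-n}$.

Let $\Gamma\cong\mathbb Z_2^4$ be generated by
\[
\sP:x\to x_0-x,\quad \sT:t\to t_0-t,\quad \sC:(p,q)\to(\bar p,\bar q),\quad \sS:(p,q)\to(q^\top,p^\top).
\]
For $a\in\Gamma$ let $(p_a,q_a)$ be the image of $(p,q)$, with matrices $U_a,V_a,\Pi_a$. Writing $a^\dagger=\sS a$ we have
\begin{equation}\label{dag}
q_a=p_{a^\dagger}^\top,\qquad U_{a^\dagger}(\lambda)=-U_a(-\lambda)^\top,\qquad \Pi_{a^\dagger}(\lambda)=\Pi_a(-\lambda)^\top.
\end{equation}
Each image solves (\ref{sys}) with a constant $\kappa_a$, where $\kappa_1=\kappa$ and
\[
\kappa_{\sP a}=(-1)^k\kappa_a,\quad \kappa_{\sT a}=-\kappa_a,\quad \kappa_{\sC a}=\bar\kappa_a,\quad \kappa_{\sS a}=(-1)^{k+1}\kappa_a.
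\]
Let $\Gamma_\kappa=\{a:\kappa_a=\kappa\}$. Put $\sC'=\sC$ for real $\kappa$ and $\sC'=\sC\sT$ for imaginary $\kappa$. Then
\begin{equation}\label{Gk}
\Gamma_\kappa=\langle\sP,\sT\sS,\sC'\rangle\quad(k\text{ even}),\qquad
\Gamma_\kappa=\langle\sP\sT,\sS,\sC'\rangle\quad(k\text{ odd}).
\end{equation}
This group has $15$ nontrivial subgroups. For other values of $\kappa$ the generator $\sC'$ is absent and there are $4$.

Let $\mathcal A$ be the ring of complex polynomials in the $16N$ components $p_a^i$ and their $x$-derivatives. It has the derivations $\partial=\partial_x$ and $D$, where $Dp_a=\kappa_aR_k(p_a,q_a)$. The maps $\sP,\sT,\sC$ act on $\mathcal A$ by relabelling the images. Here $\sP$ anticommutes with $\partial$ and $\sC$ is antilinear.

\begin{defi}
A \emph{reduction} is a prime ideal $\cI\subset\mathcal A$ stable under $\partial$, $D$, $\sP$, $\sT$ and $\sC$.
\end{defi}

Stability under $D$ is the consistency condition. Stability under $\sP,\sT,\sC$ says that the constraints may be reflected and conjugated. For example, the set of all relations satisfied by a real-analytic solution on $\mathbb R^2$ is a reduction.

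Let $\K$ be the algebraic closure of the field of fractions of $\mathcal A/\cI$. The number $d$ of \emph{free fields} is the differential transcendence degree of $(\K,\partial)$ over $\mathbb C$. The derivatives of order less than $n$ generate a field of transcendence degree $dn+O(1)$ \cite{kolchin}. Thus $d=16N$ only for $\cI=0$, and $d=0$ means that all fields satisfy ordinary differential equations in $x$.

A reduction is \emph{nondegenerate} if $\partial-U$ has no nontrivial invariant subspace over the algebraic closure of $\K(\lambda)$. By symmetry and duality the same then holds for all $U_a$. In the degenerate case (\ref{spec}) is block triangular in some gauge, as happens for $q^N=0$ or for $p^2=\rho p^1$. A reduction is \emph{proper} if it is nondegenerate and $d>0$.

We write $a\sim b$ if there is a matrix $G$ over $\K[\lambda]$ with
\begin{equation}\label{gauge}
G_x=U_bG-GU_a,\qquad \det G\neq0.
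\end{equation}
This is an equivalence relation, since $\partial\det G=0$ and the adjugate of $G$ goes from $b$ to $a$. It is also $\Gamma$-invariant. For $\sS$ use $G(-\lambda)^\top$. For $\sP,\sT,\sC$ extend the map to $\K$ and apply it to (\ref{gauge}). In the case of $\sP$, replace also $\lambda$ by $-\lambda$ and conjugate by $\diag(1,-I_N)$. Hence the classes are the cosets of the subgroup $H=\{h:h\sim1\}$, which we call the \emph{reduction group}.

\begin{thm}\label{main}
Let $\cI$ be a proper reduction of (\ref{sys}) with reduction group $H$.
\begin{enumerate}
\item[(i)] $H\subset\Gamma_\kappa$. For $a\sim b$ the matrix $G$ is unique up to a scalar factor, and it can be chosen so that $DG=\kappa_a(V_bG-GV_a)$.
\item[(ii)] $d=16N/|H|$. In particular, $H$ is nontrivial whenever $\cI\ne0$.
\item[(iii)] $\cI$ is stable under every flow $p_a\mapsto\kappa'_aR_j(p_a,q_a)$ for which $\kappa'_a$ is constant on the cosets of $H$ and $\kappa'_{a^\dagger}=(-1)^{j+1}\kappa'_a$. This includes $\kappa'_a=\kappa_a$ for all $j\equiv k\pmod 2$.
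\end{enumerate}
\end{thm}

Conversely, the equations (\ref{gauge}) are consistent, and they determine the reduction up to finitely many constants (Proposition \ref{conv}). All nontrivial subgroups of $\Gamma_\kappa$ occur (Proposition \ref{count}).

\section{Gauge equivalence of the spectral problems}

We put $\nabla\psi=\psi_x-U_a\psi$ on vectors and $\nabla Y=Y_x-[U_a,Y]$ on matrices. On maps from the image $a$ to the image $b$ we put $\nabla G=G_x-U_bG+GU_a$. We define $\nabla_t$ in the same way from $D$ and the $\kappa_aV_a$. These operators commute with each other and with $\Pi$.

Let $\Pi_a$ act on vectors by multiplication and on matrices by commutator. Since $V^{(j)}=\lambda^j\Pi+O(\lambda^{-1})$, on the eigenspace with eigenvalue $\varepsilon$ we have
\begin{equation}\label{expo}
\nabla=-\varepsilon\lambda+O(1),\qquad\nabla_t=-\varepsilon\kappa_a\lambda^k+O(1).
\end{equation}
Here $O(\lambda^m)$ means an operator raising the degree by at most $m$. In the same way $\nabla=\mp\lambda+O(1)$ on the blocks $\Pi_bG(I-\Pi_a)$ and $(I-\Pi_b)G\Pi_a$. Hence, over any differential ring,
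\begin{equation}\label{GPi}
\nabla G=0\quad\Longrightarrow\quad G\Pi_a=\Pi_bG.
\end{equation}

A \emph{constant} is an element killed by both $\partial$ and $D$. We shall need to give each image its own spectral parameter $\lambda_a=z+O(1)\in\K((z^{-1}))$, with constant coefficients. The usual case is $\lambda_a=z=\lambda$. Let $\F$ be the algebraic closure of $\K(\lambda_a:a\in\Gamma)$ in the field of Puiseux series in $z^{-1}$ over $\K$. A hat denotes extension of scalars to this Puiseux field. Let $M_a=\F^{N+1}$ and $\fs_a=sl_{N+1}(\F)$, with $\nabla$ defined by $U_a(\lambda_a)$. A \emph{submodule} is a $\nabla$-stable subspace.

\begin{Le}\label{graded}
If $W$ is a submodule of $M_a$, or of a direct sum of the spaces $gl(M_a)$, then $\hat W$ is stable under $\Pi$.
\end{Le}

\begin{proof}
Fix an eigenvalue $\varepsilon$. Choose polynomials $f_r(\zeta)$ congruent to $1$ modulo $(\zeta+\varepsilon)^r$, and to $0$ modulo $(\zeta+\varepsilon')^r$ for the other eigenvalues $\varepsilon'$. By (\ref{expo}), $f_r(z^{-1}\nabla)Y$ converges to the $\varepsilon$-component of $Y$ as $r\to\infty$. The subspace $\hat W$ is closed, so it contains this component when $Y\in\hat W$.
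\end{proof}

The image of $\Pi_a$ is spanned by a column $(1,w_a)$, where $w_a=\sum_{j\ge1}w_{a,j}\lambda^{-j}$ solves $w_x=-q_a-\lambda w-(p_aw)w$. Therefore
\begin{equation}\label{w}
w_{a,j}=(-1)^j\partial^{j-1}q_a+(\text{terms with derivatives of }p_a,q_a\text{ of order}\le j-3).
\end{equation}

\begin{Le}\label{upper}
Let $\cI$ be any prime $\partial$-stable ideal.
(a) If $\sim$ has $r$ classes, then $d\le Nr$.
(b) If the coefficients of $w_a$ are algebraically independent over $\mathbb C$, and so are those of $w_{a^\dagger}$, then $\partial-U_a$ is irreducible over the algebraic closure of $\K(\lambda)$.
\end{Le}

\begin{proof}
(a) By (\ref{w}), the $w_{a,j}$ with $a\in\Gamma$ and $j\le n$ generate the same ring as the derivatives of order less than $n$. If $a\sim b$, then by (\ref{GPi}) the series $w_b$ is a linear fractional function of $w_a$, with the entries of $G$ as coefficients. So $w_{b,1},\dots,w_{b,n}$ are rational in the finitely many coefficients of $G$ and in $w_{a,1},\dots,w_{a,n+n_0}$, with $n_0$ fixed. The transcendence degree is thus at most $Nrn+O(1)$.

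(b) By Lemma \ref{graded}, a nontrivial submodule either contains the image of $\Pi_a$ or lies in its kernel. By (\ref{dag}) we get a linear relation, with coefficients algebraic over $\K(\lambda)$, among $1$ and the components of $w_a(\lambda)$ or of $w_{a^\dagger}(-\lambda)$. The Puiseux coefficients of finitely many algebraic functions generate a field of finite transcendence degree over $\mathbb C$. So the first $n$ coefficients of that series have transcendence degree at most $(N-1)n+O(1)$, a contradiction.
\end{proof}

\begin{Le}\label{simple}
Let $\cI$ be a nondegenerate reduction.
(a) Each $\fs_a$ is simple, that is, it has no nontrivial submodule.
(b) If $\fs_a$ and $\fs_b$ are isomorphic as modules, then $\lambda_a=\lambda_b$, $\kappa_a=\kappa_b$ and $a\sim b$. The matrix $G$ is unique up to a factor and can be chosen with $\nabla_tG=0$.
\end{Le}

\begin{proof}
We first note how to remove extra constants. Let $\F_1$ be algebraically closed and let $s$ be a transcendental constant. The algebraic closure of $\F_1(s)$ embeds in the Puiseux series in $s^{-1}$ over $\F_1$, with the derivations acting on the coefficients. Taking leading coefficients turns a submodule into a submodule over $\F_1$ of the same dimension. It also turns a nonzero solution of $\nabla G=0$ into one over $\F_1$. In particular, $M_a$ is irreducible over $\F$.

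(a) We claim that a $\nabla$-stable Lie subalgebra $\fn\subset gl(M_a)$ with $\Pi_a\in\hat\fn$ equals $gl(M_a)$. Let $\mathfrak A$ be the unital associative algebra generated by $\fn$. Its radical is the kernel of the trace form, so it is $\nabla$-stable. The radical maps $M_a$ onto a proper submodule, so it is zero. A central idempotent $e$ satisfies $\nabla e=2e\nabla e$, hence $\nabla e=0$ and $e=0$ or $1$. Thus $\mathfrak A$ is simple. Since $\hat{\mathfrak A}$ contains the rank one matrix $\Pi_a$, we get $\mathfrak A=\mathrm{End}(M_a)$.

Decompose $\hat\fn=\hat\fn_{-1}+\hat\fn_0+\hat\fn_1$ with respect to $\Pi_a$, and let $\ell$ be the image of $\Pi_a$. The subspace $\ell+\hat\fn_{-1}\ell$ is $\hat\fn$-invariant, so it is all of $\hat M_a$. Hence $\hat\fn_{-1}$ is the whole $(-1)$-eigenspace. Dually, $\hat\fn_1$ is the whole $1$-eigenspace. These two spaces and $\Pi_a$ generate $gl_{N+1}$, which proves the claim.

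By Lemma \ref{graded}, the claim applies to the normalizer of any submodule of $\fs_a$. So the submodule is an ideal of $sl_{N+1}$, and (a) follows. In particular, $\nabla Y=0$ only for scalar $Y\in gl(M_a)$.

(b) Consider the normalizer, in $gl(M_a)\oplus gl(M_b)$, of the graph of the isomorphism. After extension of scalars it contains $(\Pi_a,\Pi_b)$. By the claim it projects onto both factors. Modulo scalars it is therefore the graph of a Lie algebra isomorphism which commutes with $\nabla$ and sends $\Pi_a$ to $\Pi_b$.

This isomorphism has the form $Y\mapsto GYG^{-1}$. Indeed, for $N=1$ there is no outer automorphism, and for $N\ge2$ the matrices $-\Pi_a^\top$ and $\Pi_b$ are not conjugate modulo scalars. Take $\det G=1$. Then $\nabla G=sG$, and the trace gives $s=(\lambda_a-\lambda_b)/(N+1)$. The matrix $(\nabla_tG)G^{-1}$ is killed by $\nabla$, so $\nabla_tG=s'G$ for a scalar $s'$.

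Now take any embedding of $\F$ in a field of Puiseux series in a constant variable, over an extension of $\K$, with the derivations acting on the coefficients. Suppose that $\lambda_a$ or $\lambda_b$ is unbounded there, say $\lambda_b$. Split $G$ into blocks by the eigenvalues $i$ of $\Pi_b$ and $j$ of $\Pi_a$. If $\lambda_a$ is bounded, do not split on the right and put $j=0$. As in (\ref{expo}), each nonzero block gives
\[
s=j\lambda_a-i\lambda_b+O(1),\qquad s'=j\kappa_a\lambda_a^k-i\kappa_b\lambda_b^k+O(1).
\]
Both values $i=0,1$ occur since $G$ is invertible. Subtracting, we get
\[
\lambda_b=\epsilon\lambda_a+O(1),\qquad\kappa_b\lambda_b^k=\epsilon\kappa_a\lambda_a^k+O(1),\qquad\epsilon=\pm1.
\]
In the original embedding $\epsilon=1$, so $\kappa_a=\kappa_b$. Then in every such embedding $\epsilon^k=\epsilon$ and $\lambda_b-\epsilon\lambda_a=O(\lambda_a^{1-k})$.

Put $u=\lambda_a-\lambda_b$ for $k=2$ and $u=\lambda_a^2-\lambda_b^2$ for $k\ge3$. We have shown that $u$ has negative degree in all these embeddings. If $u$ were transcendental over $\K$, we could complete it to a transcendence basis by some of the $\lambda_c$ and expand in $u^{-1}$, which is a contradiction. So $u\in\K$, hence $u=0$ and $\lambda_a=\lambda_b=:\lambda$.

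Now $\nabla G=0$. Removing the extra constants, we get a nonzero solution over the algebraic closure of $\K(\lambda)$. It is invertible by irreducibility, and unique up to a factor by (a). The line that it spans is therefore Galois invariant. So this line contains a matrix $G$ with coprime entries in $\K[\lambda]$ and with monic determinant. For this matrix $\nabla G=sG$ and $\nabla_tG=s'G$ with new scalars $s,s'$, which are polynomials by coprimality. Taking traces, $(N+1)s=\partial\log\det G$ and $(N+1)s'=D\log\det G$. Both vanish at $\lambda=\infty$, so $s=s'=0$.
\end{proof}

Taking $\lambda_a=\lambda$ for all $a$, we obtain Theorem \ref{main}(i).

\section{Reductions}

In this section $\cI$ is a proper reduction. We prove parts (ii) and (iii) of Theorem \ref{main}.

\subsection{Linearized constraints}

Let $\Omega_0$ be the free left $\K[\partial]$-module on the differentials $\mathrm dp_a^i$. Let $\cN\subset\Omega_0$ be spanned by the $\mathrm dF$, $F\in\cI$. It is stable under $\partial$ and $D$. The quotient $\Omega=\Omega_0/\cN$ is the module of K\"ahler differentials of $\K$, and its rank is the differential transcendence degree \cite{johnson}. So
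\begin{equation}\label{rank}
d=16N-\rk\cN.
\end{equation}
Since $d>0$, some $\mathrm dp_a^i$ is not a torsion element of $\Omega$. By the symmetries $\sP,\sT,\sC$, for every $a$ some component of $(\mathrm dp_a,\mathrm dq_a)$ is not torsion.

Define a $\K$-linear map $\theta:\Omega_0\to\bigoplus_a sl_{N+1}(\K[\lambda])$ by $\theta\partial=\nabla\theta$ and
\[
\theta(\mathrm dp_a^i)=(E_{i0}\text{ in the summand }a)+(E_{0i}\text{ in the summand }a^\dagger).
\]
By (\ref{dag}),
\begin{equation}\label{thsym}
\theta(\omega)_{a^\dagger}(\lambda)=\theta(\omega)_a(-\lambda)^\top.
\end{equation}
If $\nabla X_a=0$ for all $a$, then $\sum_a\tr\theta(\omega)_aX_a$ is the value of $\omega$ on the squared eigenfunction variation
\begin{equation}\label{sq}
\delta p_a=(X_a)_{0*}+(X_{a^\dagger})_{*0}^\top.
\end{equation}

We have $\theta D=\nabla_t\theta$. It suffices to check this on the generators, for one summand, with a matrix $X$ of indeterminates satisfying $X_x=[U(\lambda),X]$. Then $\delta U=[E,X]$. Put $Z=X/(\lambda-\mu)$, expanded in $\mu^{-1}$. We have $\delta U=Z_x-[U(\mu),Z]$, so the uniqueness of $\Pi$ gives $\delta\Pi(\mu)=[Z,\Pi(\mu)]$. By (\ref{flows}),
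\[
\delta(\partial_kU)=\big[E,\Res_\mu\mu^k[Z,\Pi(\mu)]\big]=\big[E,[V(\lambda),X]\big],
\]
which is the required identity.

Next consider the compatible system
\[
\Phi_{a,x}=(U_a-\lambda\Pi_a)\Phi_a,\qquad D\Phi_a=\kappa_a(V_a-\lambda^k\Pi_a)\Phi_a.
\]
Its matrices are traceless and $O(\lambda^{-1})$. So it has a solution $\Phi_a=I+O(\lambda^{-1})$, found by successive quadratures, and $\det\Phi_a$ is constant. The coefficients generate a union $\Lf$ of Picard--Vessiot extensions of $(\K,\partial,D)$. The projector $\Phi_a^{-1}\Pi_a\Phi_a$ is constant, so we can normalize $\Pi_a\Phi_a=\Phi_aE$. We can also take $\Phi_{a^\dagger}(\lambda)=\Phi_a(-\lambda)^{-\top}$.

For $Y=(Y_a)$ let $y(Y)$ be the row with the $16N$ entries $(\Phi_a^{-1}Y_a\Phi_a)_{i0}$, $1\le i\le N$. These are coordinates on the $(-1)$-eigenspace of $\Pi$. In them $\nabla=\partial+\lambda$ and $\nabla_t=D+\kappa_a\lambda^k$.

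We identify a series $\sum f_j\lambda^j$ with the operator $\sum f_j\partial^j$ in the skew field $\cD=\Lf((\partial^{-1}))$. Then $\nabla$ is left multiplication by $\partial$. Multiplication by a constant series $s(\lambda)$ is right multiplication by $s(\partial)$. The rows $y\theta(\mathrm dp_a^i)$ are the standard basis rows up to $O(\partial^{-1})$, so they form a basis of $\cD^{16N}$. Hence the left $\cD$-span $\tilde\cN$ of $y\theta(\cN)$ has dimension $\rk\cN$.

Take the reduced echelon basis $e_\mu+\sum_\nu A_{\mu\nu}e_\nu$ of $\tilde\cN$. A quantity labelled by $a$ will also carry the index $\mu$ of any coordinate belonging to $a$. Stability under $\nabla_t$ gives
\[
DA_{\mu\nu}=\kappa_\mu\partial^kA_{\mu\nu}-\kappa_\nu A_{\mu\nu}\partial^k.
\]
If $A_{\mu\nu}=\sum_{j\ge0}\alpha_j\partial^{m-j}$ is nonzero, then $\kappa_\mu=\kappa_\nu$ and
\[
k\,\partial\alpha_j=\kappa_\mu^{-1}D\alpha_{j+1-k}-\sum_{i=2}^k\binom ki\partial^i\alpha_{j+1-i}.
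\]
Since $k\ge2$, induction shows that each $\alpha_j$ is killed by a power of $\partial$.

Let $\K_1\subset\Lf$ be generated over $\K$ by all elements killed by a power of $\partial$. Let $\mathcal G$ be the group of automorphisms of $\Lf$ over $\K_1$ commuting with $\partial$ and $D$. By the Galois correspondence \cite[Ch.~1 and App.~D]{vdPS}, its fixed field is $\K_1$.

For $\sigma\in\mathcal G$ we have $\sigma\Phi_a=\Phi_a\diag(\gamma_a^0,\gamma_a^1)$, with constant blocks of sizes $1$ and $N$. So $\sigma y(Y)=y(Y)g(\sigma)$ for $Y$ defined over $\K$. Here $g(\sigma)$ is block diagonal, with blocks $g_a(\sigma)=\gamma_a^0(\gamma_a^1)^{-\top}=I+O(\lambda^{-1})$. Since $\sigma$ fixes the $A_{\mu\nu}$, we get
\begin{equation}\label{gal}
\tilde\cN g(\sigma)=\tilde\cN,\qquad\sigma\in\mathcal G.
\end{equation}

\subsection{A common spectral parameter}

Let $\Bbbk$ be the field of Puiseux series in $\lambda^{-1}$ with constant coefficients. It is algebraically closed.

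\begin{Le}\label{big}
For each $a$, the matrices $g_a(\sigma)-I$ span all $N\times N$ matrices over $\Bbbk$.
\end{Le}

\begin{proof}
Their span is an ideal in the algebra spanned by the $g_a(\sigma)$. Suppose the lemma is false. By Burnside's theorem, one of the following two cases holds.

\textbf{1)} All $g_a(\sigma)=I$. Since $\det\Phi_a$ is constant, $\sigma\Phi_a=\Phi_a$, so $\Phi_a$ is defined over $\K_1$. We put $B=\Phi_a$ and $Z_0=E-I/(N+1)$.

\textbf{2)} The $\gamma_a^1$ have a common nontrivial invariant subspace $W\subset\Bbbk^N$. The span of $\Phi_a(0\oplus W)$ is stable under $\nabla$ and $\mathcal G$. So it is spanned by the first columns of an invertible matrix $B$ of Puiseux series over $\K_1$. We put $Z_0=\diag(0,Z_1)$, where $Z_1\ne0$ and $\mathrm{im}\,Z_1\subset W\subset\ker Z_1$.

In both cases $Z=\Phi_aZ_0\Phi_a^{-1}$ is nonzero and traceless, and $\nabla Z=0$.

A finitely generated $\K[\partial]$-module is the direct sum of a torsion module and a free module. So there is a homomorphism $\Omega\to\K[\partial]$ which is nonzero on $(\mathrm dp_a,\mathrm dq_a)$. We regard it as a derivation $\delta$ of $\K$ commuting with $\partial$, whose values are linear differential expressions in an indeterminate $f$. Thus $\delta U_a=\sum_{j=0}^mQ_j\,\partial^jf$, with block off-diagonal matrices $Q_j$ over $\K$ and $Q_m\neq0$.

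This derivation extends to $\K_1$. Let $C$ and $C_1$ be the kernels of $\partial$ in $\K$ and in $\Lf$. Then $\delta C=0$, and $\K$ and $C_1$ are linearly disjoint over $C$, so we can put $\delta C_1=0$. The elements killed by a power of $\partial$ form the ring $C_1$, or a ring $C_1[\xi]$ with $\partial\xi=1$. If $\xi$ is transcendental over $\K C_1$, we put $\delta\xi=0$. Otherwise the extension is unique. In each case it commutes with $\partial$.

Let $U'=B^{-1}(U_aB-B_x)$ and $\omega=(\delta B)B^{-1}$. Then $\delta U'=B^{-1}(\delta U_a-\nabla\omega)B$. In case 1, $U'=\lambda E$, so $\delta U'=0$. In case 2, $\delta U'$ is block triangular and $B^{-1}ZB$ is strictly block triangular. In both cases
\[
\tr(Z\,\delta U_a)=\tr(Z\,\nabla\omega)=\partial\tr(Z\omega).
\]
The variational derivative of the left side with respect to $f$ must vanish. This gives $\tr(ZY)=0$ for $Y=\sum_j(-\nabla)^jQ_j$. The matrix $Y$ is traceless, and it is nonzero since its leading term is $\lambda^m(\mathrm{ad}E)^mQ_m$. Differentiating, we get $\tr(Z\,\nabla^jY)=0$ for all $j$. By Lemma \ref{simple}(a) the $\nabla^jY$ span $sl_{N+1}$. Hence $Z=0$, a contradiction.
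\end{proof}

\begin{Le}\label{param}
There are series $\lambda_a=z+O(1)$ with constant coefficients and with $\lambda_{a^\dagger}(z)=-\lambda_a(-z)$, having the following property. After the substitution $\lambda=\lambda_a(z)$ in the entries labelled by $a$, the space $\tilde\cN$ is the $\Lf((z^{-1}))$-span of $y\theta(\cN)$, and its dimension over this field is $\rk\cN$.
\end{Le}

\begin{proof}
There is a multilinear noncommutative polynomial with integer coefficients whose values on $N\times N$ matrices are scalar and not all zero \cite{formanek,razmyslov}. Evaluate it on matrices $g(\sigma_j)-I$. The result is a linear combination of the $g(\sigma)$ which is scalar on every block and is $O(\lambda^{-1})$. By Lemma \ref{big} and multilinearity, it can be made nonzero on any given block. A generic complex combination $s=(s_a)$ of such elements is nonzero on all blocks.

We have $g_{a^\dagger}(\sigma)(\lambda)=g_a(\sigma^{-1})(-\lambda)^\top$. So $(s_{a^\dagger}(-\lambda))_a$ is also a combination of the $g(\sigma)$. Multiplying $s$ by it, we may assume that $s_{a^\dagger}(\lambda)=s_a(-\lambda)$. Write $s_a=c_a\varphi_a^{-m_a}$ with $m_a\ge1$ and $\varphi_a=\lambda+O(1)$. Then $\varphi_{a^\dagger}(\lambda)=-\varphi_a(-\lambda)$.

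By (\ref{gal}), $\tilde\cN s\subset\tilde\cN$, that is, $s_\mu A_{\mu\nu}=A_{\mu\nu}s_\nu$ in $\cD$. If $A_{\mu\nu}\ne0$, the leading terms give $m_\mu=m_\nu$ and $c_\mu=c_\nu$. Monic roots of a monic pseudo-differential operator are unique, so $\varphi_\mu A_{\mu\nu}=A_{\mu\nu}\varphi_\nu$. Hence $\tilde\cN$ is stable under $\diag(\varphi_a)^{\pm1}$.

Let $\lambda_a(z)$ be the series inverse to $z=\varphi_a(\lambda)$. After the substitution, $\tilde\cN$ is closed and stable under $\Lf$ and $z^{\pm1}$, so it is an $\Lf((z^{-1}))$-subspace. Its dimensions over this field and over $\cD$ agree, since both equal the dimension over $\Lf$ of its space of leading coefficients. Finally, the $\Lf((z^{-1}))$-span of $y\theta(\cN)$ is closed, and $\nabla=z+O(1)$ maps it onto itself. It is therefore a $\cD$-subspace, and it equals $\tilde\cN$.
\end{proof}

\subsection{Number of free fields}

Use the parameters of Lemma \ref{param}, and let $\cP\subset\bigoplus_a\fs_a$ be the $\F$-span of $\theta(\cN)$. It is a submodule. By Lemmas \ref{graded} and \ref{param}, the $(-1)$-eigenspace of $\Pi$ in $\hat\cP$ has dimension $\rk\cN$.

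The submodule $\cP$ contains no $\fs_a$. Suppose that it does. By (\ref{thsym}) and the substitution $z\to-z$, it also contains $\fs_{a^\dagger}$. Then $\tilde\cN$ contains all rows supported on the labels $a$ and $a^\dagger$. These include the images under $y\theta$ of all components of $\mathrm dp_a$ and $\mathrm dq_a$. So all these components are torsion in $\Omega$, which we have excluded.

Since the $\fs_a$ are simple, $\cP$ has a complement $\bigoplus_{a\in\Gamma_0}\fs_a$ for some subset $\Gamma_0\subset\Gamma$. Counting the $(-1)$-eigenspaces and using (\ref{rank}), we get $d=N|\Gamma_0|$.

Each $\fs_b$ projects nontrivially along $\cP$ to some $\fs_a$ with $a\in\Gamma_0$, so it is isomorphic to this $\fs_a$. By Lemma \ref{simple}(b), $b\sim a$ and $\lambda_b=\lambda_a$. Thus $\Gamma_0$ meets every coset of $H$, and $d\ge16N/|H|$. Lemma \ref{upper}(a) gives the opposite inequality. This proves Theorem \ref{main}(ii), and shows that $\Gamma_0$ meets each coset exactly once.

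\subsection{Integrability of the reduced equations}

We now prove Theorem \ref{main}(iii). Let $\cP^\perp$ be the annihilator of $\cP$ under the form $\sum_a\tr X_aY_a$. It is isomorphic to $\bigoplus_{a\in\Gamma_0}\fs_a$, and these summands are pairwise non-isomorphic.

Fix a coset $\cC$ with representative $a\in\Gamma_0$. Put $\lambda=\lambda_a$, and let $G_b$ solve (\ref{gauge}) for $b\in\cC$. The part of $\cP^\perp$ supported on $\cC$ is then simple. By Lemma \ref{simple}(a) it has the form
\[
\{(c_b\,G_bXG_b^{-1})_{b\in\cC}:X\in\fs_a\},
\]
where $\partial c_b=0$ and not all $c_b$ vanish. It is the annihilator of the $\cC$-components of $\theta(\cN)$, so it is defined over $\K(\lambda)$. Hence we can take $c_b\in\K[\lambda]$. Put $c_b=0$ outside $\cC$.

The values of $\theta$ are traceless, so by (\ref{GPi}) the element $(c_b\Pi_b)_b$ annihilates $\theta(\cN)$. Multiply by $\lambda^j$ and take the residue. By (\ref{sq}), the variation
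\begin{equation}\label{tangent}
\delta p_b=\Res f_b\,(\Pi_b)_{0*},\qquad f_b(\lambda)=\lambda^jc_b(\lambda)-(-\lambda)^jc_{b^\dagger}(-\lambda),
\end{equation}
annihilates $\cN$. So it defines a derivation of $\K$ commuting with $\partial$. By (\ref{flows}), $\delta U_b=\nabla W_b$ with $W_b=(f_b\Pi_b)_+$.

For $b\in\cC$, the matrix $\delta G_b-W_bG_b+G_bW_a$ is therefore killed by $\nabla$, and it is a scalar multiple of $G_b$. Multiplying by $G_b^{-1}$ and using (\ref{GPi}), we find that $(f_b-f_a)\Pi_b$ is scalar up to $O(\lambda^e)$, with $e$ independent of $j$. So $\deg(f_b-f_a)\le e$. Taking large $j$ of both parities gives $c_b=c_a$.

We may thus take $c_b=1$ on $\cC$. Then (\ref{tangent}) is a flow of order $j$ which preserves $\cI$. Multiply it by the value of $\kappa'/2$ on $\cC$ and sum over the cosets. This gives the flow in (iii), and completes the proof of Theorem \ref{main}. \qed

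\begin{pro}\label{conv}
Let $H\subset\Gamma_\kappa$ be a subgroup and $m\ge0$. For all $a\in\Gamma$ and $b\in Ha$, impose (\ref{gauge}) with an unknown polynomial matrix $G$ of degree at most $m$. Take an irreducible component of this system on which the determinants do not vanish, and eliminate the matrices $G$. The resulting prime ideal is stable under $D$ and has $d\le16N/|H|$.

If $m$ is large enough, a proper reduction with group $H$ lies in one of these components and has finite codimension in it.
\end{pro}

\begin{proof}
Let $\mathcal J$ be the differential ideal generated by the coefficients of the matrices $\nabla G$. By (\ref{GPi}), modulo $\mathcal J$ we have
\begin{equation}\label{DG}
V_bG-GV_a=G(\lambda^k\Pi_a)_--(\lambda^k\Pi_b)_-G,
\end{equation}
where the subscript $-$ denotes the negative powers. So this matrix has degree less than $m$. We can therefore define $D$ on the coefficients of $G$ so that $\nabla_tG=0$ modulo $\mathcal J$. Since $\nabla_t$ commutes with $\nabla$, the derivation $D$ preserves $\mathcal J$. In characteristic zero it then preserves the minimal primes over $\mathcal J$, and their intersections with $\mathcal A$. The bound on $d$ is Lemma \ref{upper}(a).

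A proper reduction together with its matrices $G$ solves this system, so it lies in one of the components. By Theorem \ref{main}(ii) it attains the bound. Hence the two transcendence degrees in order $n$ differ by $O(1)$.
\end{proof}

Nondegeneracy cannot be omitted from (iii). Take (\ref{nls}) with $N=2$ and $\kappa=1$, and put $q=0$, $p^1=v$, $p^2=xv+2tv_x$, where $v$ is a generic solution of $v_t=v_{xx}$. The relations among these fields define a reduction with $d>0$. From $(p^2/v)_x=1+2t(v_x/v)_x$ we get $x,t\in\K$. If the flow $\partial_j$ preserved this reduction, then $\partial_jx$ and $\partial_jt$ would be killed by $\partial$. They would also satisfy $(\partial_jx)v+2(\partial_jt)v_x=j\,\partial^{j-1}v$, which is impossible for $j\ge3$.

\section{Local and nonlocal reductions}

We call a proper reduction local if $H\subset\langle\sC,\sS\rangle$, and nonlocal otherwise. By (\ref{Gk}), the multi-NLS system has only one nontrivial local group: $\langle\sC\rangle$ for real $\kappa$ and $\langle\sC\sS\rangle$ for imaginary $\kappa$. The multi-MKdV system with real $\kappa$ has four.

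\subsection{Linear reductions}

A \emph{linear reduction} with group $H\subset\Gamma_\kappa$ is generated by formulas
\begin{equation}\label{lin}
p_h=pS_h,\qquad q_h=S_h^{-1}q,\qquad h\in H,
\end{equation}
with $S_h\in GL_N(\mathbb C)$, and by their images under $\sP,\sT,\sC$. We require that they impose no relation among the components of a single $p_a$. Such reductions are consistent, since (\ref{sys}) is invariant under $p\to pA$, $q\to A^{-1}q$. We call two of them equivalent if they differ by such a change of variables.

The gauge matrices are $G=\diag(1,S_h^{-1})$. One vector $p_a$ in each coset of $H$ is free. By (\ref{w}) and Lemma \ref{upper}(b) these reductions are proper, and by Theorem \ref{main}(ii) their reduction group is exactly $H$.

\begin{pro}\label{count}
Let $\kappa$ be real or imaginary. Every nontrivial subgroup of $\Gamma_\kappa$ occurs, and the number of inequivalent linear reductions with $H\neq\{1\}$ is
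\[
2\binom{N+3}{3}+9N+13.
\]
\end{pro}

\begin{proof}
Let $\rho=\sP$ for even $k$ and $\rho=\sP\sT$ for odd $k$. Forgetting $\sP$ and $\sT$ maps $\Gamma_\kappa$ onto $\langle\sC,\sS\rangle$ with kernel $\langle\rho\rangle$. Let $\bar H$ be the image of $H$.

The requirement on (\ref{lin}) says that applying the formulas successively gives no new relation. So they define an action of $H$ by commuting involutions of the pairs $(p,q)$. According as $h$ has image $1$, $\sC$, $\sS$ or $\sC\sS$, we get $S_h^2=I$, $S_h\bar S_h=I$, $S_h^\top=S_h$ or $\bar S_h^\top=S_h$. For $\rho\notin H$, the data are thus the following structures on $\mathbb C^N$.
\begin{center}
\begin{tabular}{llcc}
$\bar H$&structure&normal forms&groups $H\not\ni\rho$\\\hline
$\{1\}$&none&$1$&$1$\\
$\langle\sC\rangle$&real structure&$1$&$2$\\
$\langle\sS\rangle$&complex symmetric form&$1$&$2$\\
$\langle\sC\sS\rangle$&Hermitian form&$N+1$&$2$\\
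$\langle\sC,\sS\rangle$&real structure and real symmetric form&$N+1$&$4$
\end{tabular}
\end{center}
The forms are nondegenerate, and in the last two rows the invariant is the signature. The last column counts the homomorphisms $\bar H\to\langle\rho\rangle$. These groups give $6N+11$ classes, including the trivial one.

For each $\bar H$ there is exactly one group containing $\rho$. For this group $\mathbb C^N$ splits into the two eigenspaces of $S_\rho$, of dimensions $i$ and $N-i$. Each eigenspace carries the structure in the table. This gives $N+1$ classes for each of the first three rows. For each of the last two rows it gives $\sum_{i=0}^N(i+1)(N-i+1)=\binom{N+3}{3}$ classes. Adding up and removing the trivial class gives the formula.
\end{proof}

For $N=2$ we get $51$ reductions. Of these, $13$, $28$ and $10$ have $|H|=2$, $4$ and $8$, respectively. The nondegenerate reductions listed in \cite{GP22} have $|H|=2$, and those in \cite{GP26} have $|H|\le4$.

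\subsection{First order reductions}

Let $h=h_0\sS\in\Gamma_\kappa$ with $h_0\in\langle\sP,\sT,\sC\rangle$. Put $\epsilon=-1$ if $h_0$ contains $\sP$, and $\epsilon=1$ otherwise. For a constant, let a prime denote complex conjugation if $h_0$ contains $\sC$, and the identity otherwise. Take an invertible constant matrix $A$ and a number $\beta$ with $A'^\top=-\epsilon A$ and $\beta'=-\epsilon\beta$. Consider the constraint
\begin{equation}\label{first}
q=A(\eta v-v_x),\qquad v=p_{h_0}^\top,\qquad\eta=-\beta-pAv.
\end{equation}
Its image under $h_0$ is $p_h=(p_x+\eta p)A$, and $q_h=v$. These relations say that the elementary Darboux matrix (see, e.g., \cite{ADP})
\[
G=\begin{pmatrix}\lambda+\eta&p\\-v&A^{-1}\end{pmatrix},\qquad\det G=\frac{\lambda-\beta}{\det A},
\]
satisfies $G_x=U_hG-GU$.

By (\ref{DG}), its evolution is $DG=\kappa(E\,\Pi^{(k+1)}-\Pi_h^{(k+1)}E)$. This agrees with the flows of $p$ and $v$, and it leaves $A$ and $\det G$ unchanged. So (\ref{first}) is consistent. It is proper by (\ref{w}) and Lemma \ref{upper}(b). It has $d=8N$, so $H=\{1,h\}$. For $k=2$ the reduced equation is
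\[
p_t=\kappa\big[p_{xx}-2\big(pAv_x+(pAv)^2+\beta\,pAv\big)p\big].
\]

\noindent\textbf{1)} For imaginary $\kappa$ and $h_0=\sC$, this is a vector form of the Gerdjikov--Ivanov equation \cite{GI}.

\noindent\textbf{2)} For imaginary $\kappa$, the choices $h_0=\sP\sC$, $\sP\sT$ and $\sT$ give its nonlocal versions. The matrix $A$ is then Hermitian, symmetric and antisymmetric, respectively.

\noindent\textbf{3)} For $k=3$ and $h_0=1$, the constraint (\ref{first}) is the reduction of \cite{tsu}.

None of these is given by the linear formulas of \cite{GP22,GP26}. They show that the dependence of $G$ on $\lambda$ and on the fields is needed in Theorem \ref{main}.

\section{Conclusion}

We determined the structure of the proper local and nonlocal reductions of the multi-component AKNS systems, for all $N$, all flows, and polynomial constraints of all orders. Up to finitely many constants, each of them is defined by a subgroup $H$ of (\ref{Gk}) acting through polynomial gauge matrices, and it leaves $16N/|H|$ free fields. We showed that consistency with one flow implies consistency with infinitely many, and that this can fail for degenerate reductions. We also counted the linear reductions and gave first order ones.

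We did not classify the degenerate reductions or those with $d=0$. Normal forms for gauge matrices of higher degree, and the reductions of the $(2+1)$-dimensional systems of \cite{GP22}, are also left open.

\end{document}
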